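\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}^{\operatorname{loc}}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
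\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Effective ACC for local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective version of the ACC for local volumes. For a finite coefficient set, we show that the number of local volumes $\geq\epsilon$ in any dimension $d\geq 3$ grows exponentially in a power of $1/\epsilon$, and that in dimension three its logarithm has exact order $\epsilon^{-1/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$.

The local volume $\nvol(X\ni x,B)$ of a klt germ, introduced by C.~Li \cite{Li18}, is the basic invariant of local K-stability. For a positive integer $d$ and a set $\Gamma\subset[0,1]$, let $\Vol_{d,\Gamma}$ be the set of local volumes of $d$-dimensional klt germs whose nonzero boundary coefficients lie in $\Gamma$. The following theorem was known as the ACC conjecture for local volumes.

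\begin{thm}\label{thm: known}
Let $d$ be a positive integer and $\Gamma\subset[0,1]$ a set.
\begin{enumerate}
\item {\rm(Xu--Zhuang \cite[Theorem 1.2]{XZ24})} If $\Gamma$ is finite, then for any $\epsilon>0$ the number
$$\cN_{d,\Gamma}(\epsilon):=\#\left(\Vol_{d,\Gamma}\cap[\epsilon,+\infty)\right)$$
is finite.
\item {\rm(Han--Liu--Qi \cite[Theorem 1.2]{HLQ24})} If $\Gamma$ satisfies the DCC, then $\Vol_{d,\Gamma}$ satisfies the ACC.
\end{enumerate}
\end{thm}

Earlier special cases are in \cite{HLQ23,MS21,LMS23,Zhu23}. More recently, discreteness was extended to the ratio of the local volume to the minimal log discrepancy \cite{Han26} and to weighted volumes of Fano fibration germs \cite{FW26}. These results are qualitative. Part (1) comes from a boundedness theorem and a constructibility theorem, and part (2) is deduced from it by contradiction. They do not say how many local volumes there are, or how close two of them can be. The purpose of this paper is to answer these questions. Our first result makes both parts of Theorem \ref{thm: known} effective, uniformly in $\Gamma$.

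\begin{thm}[Effective ACC]\label{thm: effective acc}
Let $d\geq 2$ be an integer. Then there exists an effectively computable constant $c=c(d)$ satisfying the following. Let $\epsilon,\gamma\in(0,1]$ and
$$n:=\left\lceil (3d^3)^{d^2}\gamma^{-1}\epsilon^{1-d}\right\rceil.$$
Then there is a set $\cF$ of at most $n^{cn}$ semialgebraic functions $F\colon[0,1]^n\to\Rr_{\geq0}$, each non-increasing in every variable, with the following property. If $(X\ni x,B)$ is a klt germ of dimension $d$ such that $\nvol(X\ni x,B)\geq\epsilon$ and the nonzero coefficients of $B$ are $\geq\gamma$, then
$$\nvol(X\ni x,B)=F(\beta_1,\dots,\beta_n)$$
for some $F\in\cF$, where each $\beta_i$ is either $0$ or a coefficient of $B$.
\end{thm}

The functions $F$ are given by the explicit formula \eqref{eq: F}. Theorem \ref{thm: known} follows at once from Theorem \ref{thm: effective acc} (Remark \ref{rem: implies acc}). The proof does not use the results of \cite{XZ24,HLQ24}, so it is also a new proof of Theorem \ref{thm: known}.

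The set $\cF$ has size exponential in a power of $1/\epsilon$. This cannot be avoided, even when there is no boundary.

\begin{thm}\label{thm: count}
Let $d\geq3$ be an integer and $\Gamma\subset[0,1]$ a finite set. Then there exist positive real numbers $c_1,c_2$ depending only on $d$ and $\Gamma$ such that, for any $\epsilon\in(0,\frac12]$,
$$c_1\,\epsilon^{-\frac{d-2}{d}}\leq\log\cN_{d,\Gamma}(\epsilon)\leq c_2\,\epsilon^{-(d-1)}\log\frac1\epsilon.$$
\end{thm}

For threefolds we show that the lower bound is the true order of growth.

\begin{thm}\label{thm: threefold}
Let $\Gamma\subset[0,1]$ be a finite set. Then there exist positive real numbers $c_1,c_2$ depending only on $\Gamma$ such that, for any $\epsilon\in(0,\frac12]$,
$$c_1\,\epsilon^{-1/3}\leq\log\cN_{3,\Gamma}(\epsilon)\leq c_2\,\epsilon^{-1/3}.$$
\end{thm}

For $d\geq4$ we do not determine the exponent; see Question \ref{ques: exponent}.

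\medskip

We briefly describe the proofs. The stable degeneration theorem \cite{XZ22} reduces the upper bounds to the case of K-semistable cones. On such a cone we find generators of controlled degree, and a torus action whose weights have polynomial height (Proposition \ref{prop: heights}). The log discrepancy of a Reeb vector can be written in terms of volumes of Weil divisors. This expression is monotone in the coefficients, and it makes sense whether or not a change of coefficients keeps $K_X+B$ $\Rr$-Cartier. It takes the place of the inversion of stability in \cite{HLQ24}.

For Theorem \ref{thm: threefold}, we show that the volume function of any such threefold cone, toric or not, is determined by boundedly many lattice polygons of area $O(1/\epsilon)$ and boundedly many numbers of polynomial height. We then use the count of lattice polygons by B\'ar\'any and Pach \cite{BP92}. For the lower bound we need many distinct volumes, and not just many singularities. We use a non-toric boundary to force the minimizer on a toric variety to be a prescribed rational Reeb vector, and we distinguish the resulting volumes by the primes in their denominators.

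\medskip

\noindent{\it Applications.} For rational coefficients we obtain effective gaps.

\begin{thm}\label{thm: gap}
Let $d\geq2$ be an integer. Then there exists an effectively computable constant $c=c(d)$ satisfying the following. Let $q$ be a positive integer, $\Gamma=[0,1]\cap\frac1q\Zz$, and $\epsilon\in(0,\frac12]$. Then any element of $\Vol_{d,\Gamma}\cap[\epsilon,+\infty)$ is a root of a nonzero integer polynomial of degree $\leq(q/\epsilon)^c$ whose coefficients have absolute value $\leq\exp((q/\epsilon)^c)$. Any two distinct elements differ by at least $\exp(-(q/\epsilon)^c)$.
\end{thm}

Since local volumes are at most $d^d$, Theorem \ref{thm: count} shows that gaps as small as $\exp(-c'\epsilon^{-(d-2)/d})$ do occur when $d\geq3$ and $\epsilon$ is small.

\section{Preliminaries}

We use the terminology of \cite{Kol13} and, for the most part, the notation of \cite{HLQ24}.

\begin{defn}
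A \emph{klt germ} $(X\ni x,B)$ is a pair with an effective $\Rr$-divisor $B$ which is klt near the closed point $x$. For a valuation $w$ with a center on $X$, we write $a(w,X,B)$ for its log discrepancy and put $\fa_\lambda(w):=\{f\mid w(f)\geq\lambda\}$. If $w$ is centered at $x$ and $d=\dim X$, then $\vol(w):=\lim_{\lambda\to\infty}d!\,\lambda^{-d}\dim\cO_{X,x}/\fa_\lambda(w)$. The \emph{local volume} is
$$\nvol(X\ni x,B):=\inf_w a(w,X,B)^d\vol(w),$$
where $w$ runs over the valuations centered at $x$ with finite log discrepancy.
\end{defn}

\begin{defn}
Let a torus $T$ act effectively on a klt pair $(X=\Spec R,B)$. Let $M$ be its character lattice, $\ft$ the dual real vector space, and $R=\bigoplus_{u\in M}R_u$ the weight decomposition. The \emph{Reeb cone} $\ft^+$ consists of the $\eta\in\ft$ which are positive on all nonzero weights of $R$. If $R_0=\Cc$ and $\ft^+\neq\emptyset$, we call $(X\ni x,B)$ a \emph{cone}, where $x$ is the fixed point.

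Let $w$ be a $T$-invariant valuation with a center on $X$, and let $\eta\in\overline{\ft^+}$. The \emph{twist} $w_\eta$ is the invariant valuation with $w_\eta(f)=w(f)+\langle u,\eta\rangle$ for $f\in R_u$. The twist of the trivial valuation is denoted by $\wt_\eta$. For $\xi\in\ft^+$, we call $(X\ni x,B;\xi)$ a \emph{K-semistable cone} if $\wt_\xi$ computes $\nvol(X\ni x,B)$.

For an invariant subvariety $Z$ of dimension $k$ and $\eta\in\ft^+$, we put
$$\vol_Z(\eta):=\lim_{\lambda\to\infty}\frac{k!}{\lambda^k}\sum_{\langle u,\eta\rangle\leq\lambda}\dim\cO(Z)_u,$$
and extend this linearly to invariant $k$-cycles. Note that $\vol_X(\eta)=\vol(\wt_\eta)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{XZ22}, \cite[Theorem 2.19]{Zhu23}}]\label{thm: sdc}
Any klt germ $(X\ni x,\sum b_iB_i)$, where the $B_i$ are prime divisors, degenerates to a K-semistable cone $(X_0\ni x_0,\sum b_iB_{i,0};\xi)$ with the same local volume. Here $B_{i,0}$ is the degeneration of $B_i$, an invariant effective Weil divisor.
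\end{thm}

\begin{thm}\label{thm: facts}
Let $(X\ni x,B)$ be a klt germ of dimension $d$ with local volume $v$.
\begin{enumerate}
\item {\rm(\cite[Theorem A.4]{LX19})} We have $v\leq d^d$.
\item {\rm(\cite[Corollary 1.4]{XZ21})} Any $\Qq$-Cartier Weil divisor has Cartier index $\leq d^d/v$ at $x$.
\item {\rm(\cite{Blu18}, \cite[Theorem 1.1]{XZ21})} The local volume is computed by a valuation which is unique up to scaling, hence invariant under any torus acting on the germ.
\item {\rm(\cite[Theorem 1.3]{XZ21})} A finite crepant Galois cover of germs of degree $e$ multiplies the local volume by $e$.
\end{enumerate}
\end{thm}

The next lemma collects standard facts on volume functions.

\begin{lem}\label{lem: volume function}
Let $(X\ni x,B)$ be a cone of dimension $d$. Let $x_1,\dots,x_N$ be semi-invariant generators of $R$ of nonzero weights $u_1,\dots,u_N$. For $J\subset\{1,\dots,N\}$, put $\eta_J:=\prod_{j\in J}\langle u_j,\eta\rangle$.
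\begin{enumerate}
\item For any invariant effective integral $k$-cycle $Z$, there is a finite list $\mathcal{L}$ of $k$-element subsets of $\{1,\dots,N\}$, with repetitions allowed, such that $\vol_Z(\eta)=\sum_{J\in\mathcal{L}}\eta_J^{-1}$.
\item If $h$ is a semi-invariant rational function of weight $u$, then $\vol_{\dv h}(\eta)=\langle u,\eta\rangle\vol_X(\eta)$.
\item There is a linear form $A$ on $\ft$ such that $a(w_\eta,X,B)=a(w,X,B)+A(\eta)$ whenever $w$ is trivial or an invariant divisorial valuation with a center on $X$. If $\Omega$ is a semi-invariant rational $d$-form of weight $u$, then
\begin{equation}\label{eq: A}
\vol_{\dv\Omega+B}(\eta)=\big(\langle u,\eta\rangle-A(\eta)\big)\vol_X(\eta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $Z\subset\bA^N$ is a variety. Passing to a monomial initial ideal preserves the $M$-graded Hilbert function. The quotient by a monomial ideal has a finite filtration by shifted coordinate rings of coordinate subspaces. The subspace with coordinates $J$ contributes $\eta_J^{-1}$ if $|J|=k$, and $0$ if $|J|<k$.

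(2) We may assume that $h\in R$. The Hilbert series of $R/(h)$, evaluated at $e^{-s\eta}$, is $1-e^{-s\langle u,\eta\rangle}$ times that of $R$. Take a graded prime filtration of $R/(h)$ and compare the leading terms as $s\to0$.

(3) Invariant Cartier divisors on $X$ are principal. Hence $\dv\Omega+B=\sum r_i\dv h_i$ with $r_i\in\Rr$ and $h_i$ semi-invariant, of weight $u_i'$ say. The variety $X$ is equivariantly birational to $Y\times T$ for some $Y$, and $\Omega=\chi^u\,\theta\wedge\omega_T$, where $\theta$ is a rational top form on $Y$ and $\omega_T$ is the invariant volume form of $T$. The logarithmic order of $\theta\wedge\omega_T$ along an invariant quasi-monomial valuation depends only on the restriction of the valuation to $\Cc(Y)$, which twisting does not change. So we may take $A:=u-\sum r_iu_i'$, and \eqref{eq: A} follows from (2).
\end{proof}

\section{Cones with local volumes bounded away from zero}\label{sec: cones}

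In this section $(X=\Spec R\ni x,B;\xi)$ is a K-semistable cone of dimension $d\geq2$ with local volume $v$. We scale $\xi$ so that $A(\xi)=1$. Then $\vol_X(\xi)=v$. We grade $R$ by $\deg f:=\langle u,\xi\rangle$ for $f\in R_u$, and put
$$\kappa:=3d^2,\qquad t:=3d(d\kappa)^{d-1}/v.$$

\subsection{Degrees of generators}

In this subsection we replace $T$ with the torus generated by $\xi$, so that homogeneous elements are semi-invariant. We begin with a case of Zhuang's uniform Izumi inequality \cite[Lemma 3.4]{Zhu24}, with an explicit constant.

\begin{lem}\label{lem: izumi}
If $0\neq g\in R$ is homogeneous of degree $\lambda>0$, then $\lct(X,B;\dv g)>\frac1{\kappa\lambda}$. In particular, $\lambda>\frac1\kappa$.
\end{lem}

\begin{proof}
Let $c\leq1$ be the threshold. It is computed by a divisor $E$ on an equivariant log resolution. Put $a:=a(E,X,B)=c\ord_Eg$ and $s:=(d-1)a$, and let $w$ be the twist of $\ord_E$ by $s\xi$. Then $w$ is centered at $x$ and $a(w,X,B)=da$. The ideal $\fa_k(w)$ contains $g^{\lceil kc/a\rceil}$ and $R_{\geq k/s}$, so
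$$\dim R/\fa_k(w)\leq\lceil kc/a\rceil\cdot\dim(R/(g))_{\leq k/s}.$$
By Lemma \ref{lem: volume function}(2), $\vol(w)\leq dc\lambda v/(as^{d-1})$. Therefore
\[v\leq(da)^d\vol(w)\leq d^2\left(1+\tfrac1{d-1}\right)^{d-1}c\lambda v<\kappa c\lambda v.\qedhere\]
\end{proof}

For $0\neq h\in R$, let $\ini(h)$ be its homogeneous component of \emph{highest} degree.

\begin{lem}\label{lem: lifting}
Let $k$ be a positive integer and $h\in R$. Assume that $\ini(h)=f^jg$, where $0\leq j\leq k$, the elements $f,g$ are nonzero and homogeneous, and $(X,B+\frac1k\dv g)$ is klt. Then there exists $f'\in R$ with $\ini(f')=f$ which vanishes on the non-klt locus of $(X,B+\frac1k\dv h)$.
\end{lem}

\begin{proof}
Take an integral $\xi'\in\ft^+$ whose ray is sufficiently close to that of $\xi$. If $u$ is the weight of $f$ or of $\ini(h)$, and $u'$ is any weight of $R$, then $u'-u$ has the same sign on $\xi$ and on $\xi'$. So we may use the integral grading given by $\xi'$.

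Let $H\in R[s]$ be the homogenization of $h$, where $\deg s=1$. Thus $H|_{s=1}=h$ and $H|_{s=0}=f^jg$. The multiplier ideal $\cJ$ of $(X\times\bA^1,B\times\bA^1+\frac1k\dv H)$ is homogeneous. By our assumptions, $f$ lies in the multiplier ideal of $(X,B+\frac1k\dv(f^jg))$. That ideal is contained in $\cJ|_{s=0}$ by the restriction theorem \cite[Theorem 9.5.13]{Laz04}, whose proof by relative Kawamata--Viehweg vanishing is the same for real coefficients. Hence $f=F|_{s=0}$ for some homogeneous $F\in\cJ$. Over $s\neq0$, the $\mathbb{G}_m$-action identifies our pair with $(X,B+\frac1k\dv h)\times\mathbb{G}_m$. So we may take $f':=F|_{s=1}$.
\end{proof}

The next proof specializes ideals to the vertex, an idea used in \cite[Appendix A]{LX19} to bound local volumes from above.

\begin{prop}\label{prop: generators}
The algebra $R$ is generated by homogeneous elements of degree $\leq t$.
\end{prop}

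\begin{proof}
Let $y\neq x$ be a closed point. Among the homogeneous elements of positive degree which do not vanish at $y$, let $f$ have the least degree $\lambda$. We first show that $\lambda\leq t/d$.

By Theorem \ref{thm: facts}(1) and (3), there are valuations $w_x,w_y$ centered at $x,y$ with log discrepancy $1$ and volume $\leq d^d$. For $k\gg0$, the ideal $\fb:=\fa_k(w_x)\cap\fa_k(w_y)$ has colength $\leq3d^dk^d/d!$. The homogeneous ideal $\fa$ spanned by $\{\ini(h)\mid 0\neq h\in\fb\}$ has the same colength.

We claim that for $0\leq j<k$, the ideal $(\fa:f^j)$ contains no nonzero homogeneous $g$ of degree $\leq k/\kappa$. Otherwise $f^jg=\ini(h)$ for some $h\in\fb$. The pair $(X,B+\frac1k\dv g)$ is klt by Lemma \ref{lem: izumi}, while $(X,B+\frac1k\dv h)$ is klt neither at $x$ nor at $y$. By Lemma \ref{lem: lifting}, some $f'$ with $\ini(f')=f$ vanishes at $x$ and $y$. The constant term of $f'$ is $f'(x)=0$, and its components of degree in $(0,\lambda)$ vanish at $y$. So $f'(y)=f(y)\neq0$, a contradiction.

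By the claim,
$$\dim R/\fa\geq\sum_{j=0}^{k-1}\dim R/\big((\fa:f^j)+(f)\big)\geq k\dim(R/(f))_{\leq k/\kappa}.$$
Letting $k\to\infty$, we get $3d^d\geq d\lambda v\kappa^{1-d}$, that is, $\lambda\leq t/d$.

Let $R'$ and $\mathfrak{c}$ be the subalgebra and the ideal generated by the homogeneous elements of degree in $(0,t/d]$. We have shown that $\mathfrak{c}$ vanishes only at $x$, so $R$ is finite over $R'$. A homogeneous $g$ of degree $>t$ satisfies an equation $g^e+\sum_{i\geq 1} a_ig^{e-i}=0$ with $a_i\in R'$ homogeneous of degree $i\deg g$. Then $a_i\in\mathfrak{c}^{di}$, so $g$ is integral over $\mathfrak{c}^d$. Since $X$ has rational singularities, the Brian\c{c}on--Skoda theorem \cite[Theorem 2.1]{LT81} gives $\overline{\mathfrak{c}^d}\subset\mathfrak{c}$. Hence $g$ is a polynomial in elements of smaller degree.
\end{proof}

\subsection{Heights of weights}

\begin{prop}\label{prop: heights}
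Let $\epsilon,\gamma,n$ be as in Theorem \ref{thm: effective acc}. Assume that $v\geq\epsilon$ and $B=\sum b_iB_i$, where $b_i\geq\gamma$ and the $B_i$ are effective Weil divisors. Then we can choose a torus $T$ of rank $r\leq d$ acting on $(X,B)$ with $\xi\in\ft^+$, an identification $M=\Zz^r$, and semi-invariant generators $x_1,\dots,x_N$ of $R$ of weights $u_1,\dots,u_N$, satisfying the following.
\begin{enumerate}
\item $N\leq2n$, $\frac1\kappa<\deg x_j\leq t$ for each $j$, and $x_1,\dots,x_d$ are algebraically independent.
\item Let $K:=\dv(dx_1\wedge\dots\wedge dx_d)\geq0$. Then each of $t^d\vol_X(\xi)$, $t^{d-1}\vol_K(\xi)$ and $t^{d-1}\sum_i\vol_{B_i}(\xi)$ is at most $n$.
\item The entries of the $u_j$ have absolute value $\leq n^c$, where $c=c(d)$ is effectively computable.
\end{enumerate}
\end{prop}

\begin{proof}
Take a minimal system of homogeneous generators, ordered so that the first $d$ are algebraically independent. Their degrees lie in $(\frac1\kappa,t]$ by Lemma \ref{lem: izumi} and Proposition \ref{prop: generators}. By \eqref{eq: A},
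$$\vol_K(\xi)+\sum b_i\vol_{B_i}(\xi)\leq dtv.$$
Since $dt^dv\leq(3d^3)^{d^2}v^{1-d}\leq\gamma n$, we get (2).

Consider $X\subset\bA^N$. A polynomial of ordinary degree $m$ has weighted degree $\leq mt$. So an invariant subvariety $Z$ of dimension $k$ has ordinary degree $\leq t^k\vol_Z(\xi)$. Thus $X$ and the components of $B$ have ordinary degree $\leq n$. As $X$ lies in no hyperplane, $N<n+d\leq2n$. This proves (1).

Identify $\xi$ with $(\deg x_j)_j\in\Rr^N$. Let $\ft\subset\Rr^N$ be the space of weight vectors $\eta$ such that any two monomials of ordinary degree $\leq n$ with equal $\xi$-weights have equal $\eta$-weights. It is a rational subspace containing $\xi$. Let $T\subset\mathbb{G}_m^N$ be the corresponding subtorus. A variety of degree $\leq n$ is cut out set-theoretically by polynomials of degree $\leq n$. For $X$ and the components of $B$, we may take these polynomials to be $\xi$-homogeneous, hence $T$-semi-invariant. So $T$ acts on $(X,B)$. The action is effective, since no $x_j$ is zero.

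It remains to prove (3). Let $e:=[\Cc(X):\Cc(x_1,\dots,x_d)]\leq n$. For $j>d$, the irreducible relation among $x_1,\dots,x_d,x_j$ is $\xi$-homogeneous of ordinary degree $\leq n$. Its degree $e_j$ in $x_j$ divides $e$. Comparing a monomial divisible by $x_j^{e_j}$ with one not divisible by $x_j$, we find integers $a_{ji}$ with $|a_{ji}|\leq n$ such that $e_j\eta_j=\sum_{i\leq d}a_{ji}\eta_i$ on $\ft$. Hence $\ft$ lies in the image of the injective map
$$\Phi\colon\Rr^d\to\Rr^N,\qquad \Phi(z)_i=ez_i\ \ (i\leq d),\qquad\Phi(z)_j=\frac e{e_j}\sum_{i\leq d}a_{ji}z_i\ \ (j>d),$$
whose matrix has integer entries of size $\leq n^2$. The subspace $\Phi^{-1}(\ft)\subset\Rr^d$ is defined by linear equations with integer coefficients of size $\leq2n^3$. By Cramer's rule, it has a basis of integer vectors with entries of size $\leq d!(2n^3)^d$. In the resulting basis of $\ft$, the $u_j$ are integer vectors of size $n^{O(1)}$. They generate $M$, so $M$ has index $n^{O(1)}$ in $\Zz^r$. Passing to the Hermite basis of $M$ gives (3).
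\end{proof}

\section{Local volumes of threefolds}\label{sec: threefold}

In this section we prove the following. As in \cite{LMS23}, the argument is divided according to the rank of the torus.

\begin{thm}\label{thm: threefold upper}
For any finite set $\Gamma\subset[0,1]$, there exists $c>0$ such that $\cN_{3,\Gamma}(\epsilon)\leq\exp(c\epsilon^{-1/3})$ for any $\epsilon\in(0,\frac12]$.
\end{thm}

Throughout the section, $c$ denotes constants depending only on $\Gamma$, and \emph{bounded} means bounded by such a constant. A rational number or vector has \emph{low height} if its numerators and denominators have size $\leq\epsilon^{-c}$. We say that an object has \emph{few} possibilities if it has at most $\exp(c\epsilon^{-1/3})$ possibilities. A bounded tuple of such objects again has few possibilities.

By Theorem \ref{thm: sdc}, it suffices to consider K-semistable threefold cones $(X\ni x,B^\circ;\xi)$ of local volume $v\geq\epsilon$ whose coefficients lie in the finite set $\Gamma_+$ of those sums of elements of $\Gamma$ which belong to $(0,1)$. We use the torus and the notation of Proposition \ref{prop: heights}. By \cite[Lemma 2.18]{Zhu23}, there are a positive integer $q$ depending only on $\Gamma$ and an effective $\Qq$-divisor $B$ such that
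$$qB\text{ is integral},\qquad\Supp B=\Supp B^\circ,\qquad(X,B)\text{ is klt},\qquad\nvol(X\ni x,B)\geq\epsilon/8.$$
Let $A^\circ$ and $A$ be the linear forms of Lemma \ref{lem: volume function}(3) for $B^\circ$ and $B$. Then
\begin{equation}\label{eq: v threefold}
v=\min_{\eta\in\ft^+}A^\circ(\eta)^3\vol_X(\eta).
\end{equation}

\begin{lem}\label{lem: A low}
The form $A$ has low height, and $A^\circ$ has at most $\epsilon^{-c}$ possibilities.
\end{lem}

\begin{proof}
By Theorem \ref{thm: facts}(2), $k(K+B)=\dv h$ for some positive integer $k\leq c/\epsilon$ and some semi-invariant $h\in R$, of weight $u$ say. Then $A=u_1+u_2+u_3-u/k$. By Proposition \ref{prop: heights}(2), $\deg h=k\vol_{K+B}(\xi)/v\leq\epsilon^{-c}$. Since $u$ is a sum of at most $\kappa\deg h$ of the $u_j$, it has low height.

Write the vector of all elements of $\Gamma_+$ as a convex combination of nearby rational points of the smallest rational affine space containing it. This expresses $B^\circ$ as a convex combination, with weights depending only on $\Gamma$, of $\Qq$-boundaries $B'$ with the same support and bounded denominators such that $K+B'$ is $\Qq$-Cartier. The first paragraph applies to each $B'$, and the second assertion follows.
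\end{proof}

\subsection{Toric charts}

We write $[\cdot,\cdot,\cdot]$ for the determinant on $\Rr^3$.

\begin{defn}
A \emph{chart} consists of a normal variety $U$ of dimension $3-r$, a reduced divisor $\partial U$, a closed point $z\in U$, and an equivariant open embedding $(U\setminus\partial U)\times T\hookrightarrow X\setminus\Supp B$, such that $(U\ni z,\partial U)$ is formally isomorphic to an affine toric variety with its toric boundary at its fixed point.

Let $\sigma$ be the cone of this toric variety. Any $f\in R$ has a Laurent expansion along $\{z\}\times T$ with exponents in $\Zz^3$. Any $w\in\sigma\times\ft\subset\Rr^3$ defines an invariant \emph{monomial valuation}, which sends $f$ to the minimum of $\langle u,w\rangle$ over its exponents $u$.

A sequence $C_1,\dots,C_s$ of invariant prime divisors on $X$ is \emph{convex} if, in some chart, the valuations $\ord_{C_j}$ are monomial, and their vectors $w_j\in\Zz^3$ span the extremal rays of a strictly convex cone in cyclic order.
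\end{defn}

The determinant estimate below is a version for charts of the Santal\'o-type bound for toric singularities in \cite{MS21}.

\begin{lem}\label{lem: convex}
Let $C_1,\dots,C_s$ be a convex sequence with $s\geq3$. Then $|[w_i,w_j,w_k]|\leq c/\epsilon$ for any $i,j,k$, and $(w_1,\dots,w_s)$ has few possibilities up to $\mathrm{GL}_3(\Zz)$.
\end{lem}

\begin{proof}
A semi-invariant generator of a Cartier multiple of $K_X+B$ has no zeros or poles on $(U\setminus\partial U)\times T$. So it is the product of a monomial, a unit at $z$, and a power of the logarithmic volume form. Hence there is a linear form $\alpha$ on $\Rr^3$ such that $a(w,X,B)=\alpha(w)$ for any monomial valuation $w$ with a center on $X$. In particular, $\alpha(w_j)=1-\mult_{C_j}B\in\{\frac1q,\dots,\frac qq\}$. The points $p_j:=q!\,w_j/\alpha(w_j)\in\Zz^3$ are the vertices, in cyclic order, of a convex polygon $P$ in the plane $\alpha=q!$. They determine the primitive vectors $w_j$.

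Let $i,j,k$ be distinct and $w:=p_i+p_j+p_k$. Any exponent of any $f\in R$ is non-negative on $p_i,p_j,p_k$. So $w\geq0$ on $R$, and $\dim R/\fa_\lambda(w)$ is at most the number of lattice points in the simplex
$$\{u\mid\langle u,p_i\rangle,\langle u,p_j\rangle,\langle u,p_k\rangle\geq0,\ \langle u,w\rangle<\lambda\}.$$
Thus $w$ is centered at an invariant closed point, which must be $x$, and $\vol(w)\leq|[p_i,p_j,p_k]|^{-1}$. Since $\alpha(w)^3\vol(w)\geq\epsilon/8$, we get $|[p_i,p_j,p_k]|\leq c/\epsilon$.

After a unimodular transformation, $P$ lies in $\Rr^2\times\{h\}$ for a positive integer $h$. The area of $P$ is at most four times the largest area of a triangle on its vertices. Hence $h$, $s$ and the area of $P$ are all $\leq c/\epsilon$. By \cite{BP92}, there are at most $\exp(ca^{1/3})$ convex lattice polygons of area $\leq a$ up to $\mathrm{GL}_2(\Zz)\ltimes\Zz^2$. The subgroup $\mathrm{GL}_2(\Zz)\ltimes h\Zz^2$ has index $h^2$ and is induced by $\mathrm{GL}_3(\Zz)$. Finally, there are $2s$ cyclic numberings of the vertices.
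\end{proof}

From now on until the proof of Theorem \ref{thm: threefold upper}, we assume that $r\leq2$.

\begin{defn}\label{defn: good}
For an invariant prime divisor $C$, we say that $\vol_C$ has \emph{low height} if $\vol_C(\eta)=\rho/(\langle u,\eta\rangle\langle u',\eta\rangle)$ for some $\rho\in\Qq$ and $u,u'\in M$ of low height. A \emph{string} is a convex sequence $C_1,\dots,C_s$ such that each $\vol_{C_j}$ has low height and
\begin{equation}\label{eq: msy}
\vol_{C_j}(\eta)=\left|\frac{[w_{j-1},w_j,w_{j+1}]}{[\eta,w_{j-1},w_j]\,[\eta,w_j,w_{j+1}]}\right|\qquad\text{for }1<j<s.
\end{equation}
(For toric cones, \eqref{eq: msy} is a formula of Martelli, Sparks and Yau \cite{MSY06}.) A $\Qq$-divisor $G$ on $X$ is \emph{good} if
\begin{enumerate}
\item $kG=\dv h$ for a positive integer $k$ and a semi-invariant rational function $h$ of weight $kA$,
\item for each component $C$ of $G$, both $\mult_CG$ and $\vol_C$ have low height, and
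\item all but boundedly many components of $G$ belong to boundedly many strings, which have no common member and whose charts do not meet $\Supp G$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem: good}
For cones which carry a good divisor $G$, the function $\vol_X$ has few possibilities.
\end{lem}

\begin{proof}
By Lemma \ref{lem: volume function}(2), $\vol_X=\vol_G/A$. By Lemma \ref{lem: A low}, it suffices to show that $\sum_jg_j\vol_{C_j}$ has few possibilities for each of the strings, where $g_j:=\mult_{C_j}G$. We may assume that $s\geq4$. By Lemma \ref{lem: convex}, we may fix the vectors $w_j$ in suitable coordinates on $\Zz^3$.

In the chart, $h$ is a monomial times a unit. So $g_j$ is a linear function of $w_j$, and $g_1,g_2,g_3$ determine all the $g_j$.

Let $\lambda_j\in M$ be the restriction of $[\cdot,w_j,w_{j+1}]$ to $\ft$. By \eqref{eq: msy} and Lemma \ref{lem: convex}, $\lambda_1\lambda_2$ and $\lambda_2\lambda_3$ are nonzero quadratic forms with coefficients of size $\leq\epsilon^{-c}$. So the integral forms $\lambda_1,\lambda_2,\lambda_3$ have low height. The forms $[\cdot,w_j,w_{j+1}]$ for $j=1,2,3$ define distinct facets of a strictly convex cone in $\Rr^3$, so they are linearly independent. Therefore $\lambda_1,\lambda_2,\lambda_3$ determine the embedding $\ft\hookrightarrow\Rr^3$, and hence $\vol_{C_j}$ for all $1<j<s$. The two remaining terms have low height.
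\end{proof}

\subsection{Tori of rank two}

\begin{prop}\label{prop: rank two}
If $r=2$, then $X$ carries a good divisor.
\end{prop}

\begin{proof}
We use the description of $X$ and its invariant divisors in \cite{AH06,PS11}. Let $\omega\subset M_\Rr$ be the cone spanned by the $u_j$. There are a smooth projective curve $Y$ and rational polyhedra $\cD_p\subset\ft$ for $p\in Y$, with recession cone $\omega^\vee$ and almost all equal to $\omega^\vee$, such that
$$R=\bigoplus_{u\in\omega\cap M}H^0(Y,\lfloor\cD(u)\rfloor)\chi^u,\qquad\cD(u)=\sum_p\min\langle u,\cD_p\rangle\,p,$$
and $\deg\cD(u)>0$ in the interior of $\omega$. A vertex $\nu/m$ of $\cD_p$, where $w=(m,\nu)\in\Zz_{>0}\times\Zz^2$ is primitive, gives a \emph{vertical} prime divisor $C$ over $p$ with $\ord_C(\phi\chi^u)=m\ord_p\phi+\langle u,\nu\rangle$. We write $m_C:=m$. There are at most two other invariant prime divisors. They are called \emph{horizontal}, and their valuations are $\wt_\rho$ for rays $\rho$ of $\omega^\vee$.

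Let $\theta$ be a nonzero rational $1$-form on $Y$, and put $G:=-\dv(\theta\wedge\omega_T)-B$. By \eqref{eq: A}, $kG=\dv(\phi\chi^{kA})$ for some $k$ and $\phi$. For $C$ over $p$ this reads
\begin{equation}\label{eq: coefficient}
\mult_CG=1-\mult_CB-m(1+\ord_p\theta)=\tfrac mk\ord_p\phi+\langle A,\nu\rangle.
\end{equation}
Divide by $m$, take the minimum of $\langle A,\nu/m\rangle$ over the vertices, and sum over $p$. We obtain (cf.\ \cite{LS13})
$$\deg\cD(A)=2-2g(Y)-\sum_p\ \max_{C\text{ over }p}\left(1-\frac{1-\mult_CB}{m_C}\right).$$
Since $(X,B)$ is klt, $A$ is positive on $\omega^\vee\setminus\{0\}$, so the left side is positive. Hence $Y=\bP^1$. Each nonzero summand is $\geq\min\{\frac12,\frac1q\}$. So there are only boundedly many \emph{special} points $p$ over which some $C$ has $m_C>1$ or lies in $\Supp B$. Choose $\theta$ with $\dv\theta=-2\cdot\infty$. Then the vertical components of $G$ lie over the special points and $\infty$, and the horizontal ones have coefficient $1-\mult_CB$.

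Let $C$ be vertical. The weight spaces of $\cO(C)$ have dimension $\leq1$. Its weights lie in the normal cone $\omega_C$ of $\cD_p$ at $\nu/m$ and in the sublattice $\{u\mid m\text{ divides }\langle u,\nu\rangle\}$, which has index $m$. Every $u$ in both sets with $\deg\cD(u)\gg0$ occurs. So this cone and this sublattice are generated by some of the $u_j$, and in particular $m$ has low height. If $u,u'$ span the edges of $\omega_C$, then
$$\vol_C(\eta)=\frac{|\det(u,u')|}{m\,\langle u,\eta\rangle\langle u',\eta\rangle}.$$
Thus $\vol_C$ has low height, and so does $\mult_CG$ by \eqref{eq: coefficient}.

Order the divisors $C_1,\dots,C_s$ over $p$ along the boundary of $\cD_p$. They form a convex sequence in the chart given by a small neighborhood of $p$. For $1<j<s$, the edges of $\omega_{C_j}$ are spanned up to sign by the restrictions to $\ft$ of $[\cdot,w_{j-1},w_j]$ and $[\cdot,w_j,w_{j+1}]$. Their determinant is $\pm m_{C_j}[w_{j-1},w_j,w_{j+1}]$, because
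$$(w_{j-1}\times w_j)\times(w_j\times w_{j+1})=[w_{j-1},w_j,w_{j+1}]\,w_j.$$
This gives \eqref{eq: msy}, so the sequence is a string.

Finally, let $C$ be horizontal. Then $\cO(C)=\bigoplus_{k\geq0}R_{ku}$, where $u$ is the primitive vector on an edge of $\omega$, and $\vol_C(\eta)=\deg\cD(u)/\langle u,\eta\rangle^2$. Some $u_j$ is a multiple of $u$, and some $x_i$ vanishes on $C$. So $u$ has low height, $\vol_C(\xi)\leq tv$, and $\deg\cD(u)\leq t^3v$. Only the special points contribute to the denominator of $\deg\cD(u)$, each by a factor of low height. So $\vol_C$ has low height.
\end{proof}

\subsection{Tori of rank one}

\begin{lem}\label{lem: chains}
Let $I$ be a positive integer, $V$ a projective rational klt surface, and $(V,\Delta^+)$ an lc pair such that $I(K_V+\Delta^+)\sim0$ and $\Supp\Delta^+$ contains the support of an effective ample $\Qq$-divisor. Let $\pi\colon S\to V$ be the minimal resolution and $\Sigma:=\pi^{-1}(\Supp\Delta^+)$. Then the following hold, with bounds depending only on $I$.
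\begin{enumerate}
\item Each component of $\Sigma$ meets boundedly many other components.
\item All but boundedly many components of $\Sigma$ belong to boundedly many disjoint negative definite chains $E_1,\dots,E_k$. Each chain extends to a simple normal crossing chain $E_0,\dots,E_{k+1}$ of smooth rational curves in $\Sigma$, and $E_1,\dots,E_k$ meet no other component of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_S+\Delta_S=\pi^*(K_V+\Delta^+)$. Then $\Delta_S\geq0$, $I\Delta_S$ is integral, and $\Sigma\subset\Supp\Delta_S$. The curve $\Sigma$ is connected and supports a big divisor. If $S=\bP^2$, then $\Sigma$ has at most $3I$ components and we are done. Otherwise there is a birational morphism from $S$ to a Hirzebruch surface $S_0$, and hence a ruling $S\to\bP^1$. Let $H$ be the reduced horizontal part of $\Delta_S$. It has degree $\leq2I$ on the fibers. By the canonical bundle formula \cite{Kol07}, the discriminant of $(S,\Delta_S)\to\bP^1$ is effective of degree $\leq2$. A fiber containing a component of $\Delta_S$ contributes at least $\frac1I$ to it. So there are at most $2I$ such fibers. Fix one of them. Its support is a tree of smooth rational curves.

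We claim that the components of $\Delta_S$ in this fiber lie in a subtree $\cT$ with at most $6I+1$ leaves. Factor $S\to S_0$ into blow-ups of points, and use the same letters for the images of $H$ and $\Delta_S$. On $S_0$, let $\cT$ be the fiber. When we blow up a point $z$ of the fiber, we replace $\cT$ with its reduced total transform if $z\in H$ or $z$ is a node of $\cT$, and with its strict transform otherwise. Inductively, $\cT$ is connected, it contains all points where $H$ meets the fiber, and it contains all components of $\Delta_S$ in the fiber. For the last property, note that in the second case $\mult_z\Delta_S\leq1$, so the new curve is not a component of $\Delta_S$.

The number $H\cdot\cT\leq2I$ never increases, and it drops whenever $z$ is a node of $\cT$ lying on $H$. Apart from the original fiber, a leaf disjoint from $H$ can only appear at such a step, and at most two appear each time. At most $2I$ leaves meet $H$. This proves the claim.

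The components of $\Sigma$ in the fiber form a subforest of $\cT$. Since $\Sigma$ is connected and not vertical, each tree of this forest meets $H$. So there are at most $2I$ trees, each with at most $6I+1$ leaves. Hence the valences are bounded, which gives (1). Now mark the horizontal components of $\Sigma$, and the vertical ones which meet $H$ or whose valence in the forest is not $2$. Boundedly many components are marked, and the others form boundedly many chains as in (2). These are negative definite because they are proper parts of fibers.
\end{proof}

\begin{prop}\label{prop: rank one}
If $r=1$, then $X$ carries a good divisor.
\end{prop}

\begin{proof}
We may assume that the $u_j\in M=\Zz$ are positive, and we regard $A$ as a positive rational number. By \cite{Kol04} (see also \cite[Section 3.1]{Zhu23}),
$$R=\bigoplus_{k\geq0}H^0(V,\lfloor kL\rfloor)\chi^k$$
for an ample $\Qq$-divisor $L$ on the surface $V=\operatorname{Proj}R$. For a curve $C\subset V$, let $m_C$ be the denominator of $\mult_CL$ and $\hat C$ the corresponding divisor on $X$. Then
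$$\ord_{\hat C}(\phi\chi^k)=m_C(\ord_C\phi+k\mult_CL),\qquad\vol_{\hat C}(\eta)=\frac{L\cdot C}{m_C\,\eta^2}.$$
Moreover, with $\Delta:=\sum_C\big(1-\frac{1-\mult_{\hat C}B}{m_C}\big)C$, the pair $(V,\Delta)$ is klt and $-(K_V+\Delta)\sim_\Qq AL$. In particular, $V$ is rational. The divisor $u_jL$ is Cartier where $x_j\neq0$. So $m_C$ and the local Cartier indices of $L$ are $\leq\epsilon^{-c}$.

The coefficients of $\Delta$ lie in a hyperstandard set depending only on $q$. By \cite[Theorem 1.7]{Bir19}, there are a bounded $I$ and an lc pair $(V,\Delta^+)$ with $\Delta^+\geq\Delta$ and $I(K_V+\Delta^+)\sim0$. Put
$$G:=\sum_Cm_C\mult_C(\Delta^+-\Delta)\,\hat C.$$
Its coefficients lie in $[0,1]\cap\frac1{Iq}\Zz$. Since $\Delta^+-\Delta\sim_\Qq AL$, it satisfies Definition \ref{defn: good}(1), and Lemma \ref{lem: chains} applies. The fractional part of $\pi^*L$ is supported on $\Sigma$ and on $\pi$-exceptional curves disjoint from $\Sigma$.

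Let $C$ be a component of $\Delta^+$. Computing on $S$ and using Lemma \ref{lem: chains}(1), we see that $L\cdot C$ has denominator $\leq\epsilon^{-c}$. Either $\hat C\subset\Supp G$, or $\hat C\subset\Supp B$, or $m_C>1$, in which case some $x_j$ vanishes on $\hat C$. In these three cases, the identity $\vol_G=A\vol_X$, Proposition \ref{prop: heights}(2), and Lemma \ref{lem: volume function}(2) respectively give $\vol_{\hat C}(\xi)\leq\epsilon^{-c}$. Since $\xi\leq t$, the function $\vol_{\hat C}$ has low height.

It remains to show that, for each chain $E_1,\dots,E_k$ of Lemma \ref{lem: chains}(2), the members $C_1,\dots,C_s$ which are not $\pi$-exceptional give a string. Contract the chain to a point $z$, let $U$ be a small neighborhood of $z$, and let $\partial U$ be the image of $E_0+E_{k+1}$. After successively contracting $(-1)$-curves, the chain is empty or a Hirzebruch--Jung chain. So $(U\ni z,\partial U)$ is formally toric (see \cite[Section 3.3]{Kol13}), and $E_0,\dots,E_{k+1}$ are toric divisors. Their primitive vectors $e_i\in\Zz^2$ satisfy
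$$e_{i-1}+e_{i+1}+(E_i^2)e_i=0\qquad(1\leq i\leq k).$$
The two components of $\partial U$ generate the local class group at $z$. After adding a principal divisor to $L$ and shrinking $U$, we may thus assume that $U\setminus\partial U$ is an open subset of $V\setminus\Supp\Delta^+$ on which $L=0$. This defines a chart which does not meet $\Supp G$.

Put $l_i:=\mult_{E_i}\pi^*L$. Then $\pi^*L\cdot E_i=l_{i-1}+l_{i+1}+(E_i^2)l_i$ for $1\leq i\leq k$. So the piecewise linear function with values $l_i$ at $e_i$ is convex, and it bends exactly along the rays of $C_1,\dots,C_s$. If $C_j=E_i$, then $\ord_{\hat C_j}$ is monomial with vector $w_j=m_{C_j}\bar w_j$, where $\bar w_j:=(e_i,l_i)$. Therefore $\hat C_1,\dots,\hat C_s$ is a convex sequence. The numbers $\pi^*L\cdot E_i$ agree with those on the toric surface with rays $e_i$. Hence, for $1<j<s$ and $\eta_0:=(0,0,1)$, the toric intersection formula gives
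$$L\cdot C_j=\left|\frac{[\bar w_{j-1},\bar w_j,\bar w_{j+1}]}{[\eta_0,\bar w_{j-1},\bar w_j]\,[\eta_0,\bar w_j,\bar w_{j+1}]}\right|.$$
Dividing by $m_{C_j}\eta^2$, we get \eqref{eq: msy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: threefold upper}]
If $r\leq2$, then $\ft^+$ is determined by at most two of the $u_j$. By Propositions \ref{prop: rank two} and \ref{prop: rank one} and Lemmas \ref{lem: A low} and \ref{lem: good}, the triple $(\ft^+,A^\circ,\vol_X)$ has few possibilities. So does $v$, by \eqref{eq: v threefold}.

If $r=3$, then $X$ is toric, and its invariant prime divisors form a convex sequence in the chart where $U$ is a point. By Lemma \ref{lem: convex}, $X$ has few possibilities. Since $K_X+B^\circ$ is $\Rr$-Cartier, $B^\circ$ is determined by its coefficients along three of these divisors, and they lie in $\Gamma_+\cup\{0\}$.
\end{proof}

\section{Many distinct local volumes}\label{sec: lower}

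\begin{thm}\label{thm: lower}
Let $d\geq3$ be an integer. Then there exists $c>0$ such that, for any sufficiently large odd integer $L$, the $d$-dimensional klt germs without boundary have at least $2^{cL^{d-2}}$ distinct local volumes $\geq cL^{-d}$.
\end{thm}

The notation of this section is independent of Sections \ref{sec: cones} and \ref{sec: threefold}. Implied constants depend only on $d$, and $L$ is large and odd. We start from lattice polyhedra inscribed in a paraboloid, as in the count of lattice polytopes by Arnold \cite{Arn80}; see also \cite{BV92}.

\subsection{The construction}

Put $n:=d-2$, $Q:=[-L,L]^n$ and $\Lambda:=Q\cap(2\Zz)^n$. The cubes $a+[-1,1]^n$ with $a\in\Lambda$ tile $Q$. Fix distinct primes $k_1,\dots,k_n\in(4L,8L)$. The \emph{parameters} of the construction are integers $h,j_1,\dots,j_n$ with
$$10nL^2\leq h\leq(10n+1)L^2,\qquad0<j_i<k_i.$$
Put $z:=(j_1/k_1,\dots,j_n/k_n)$ and $\ell_a(x):=|x|^2-|x-a|^2+n-h$. For $S\subset\Lambda$, define a function on $Q$ by
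$$\psi_S(x):=\max_{a\in\Lambda}\ell_a(x)-\sum_{a\in S}\max\{0,1-\|x-a\|_\infty\}.$$
On the cube centered at $a$, it equals $\ell_a$ or $\ell_a-1+\|x-a\|_\infty$. Its normal slope increases by at least $2$ across each wall between two cubes. So $\psi_S$ is convex, and the vertices of its epigraph are lattice points.

Let $\sigma_S\subset\Rr^n\times\Rr\times\Rr$ be the cone generated by $(0,1,0)$ and the points $(x,\psi_S(x),1)$ for $x\in Q$. Let $X_S\ni o$ be its affine toric variety with its fixed point, and $\partial$ the toric boundary. Let $t_1,\dots,t_n,Y,s$ be the characters dual to the coordinates $(x,y,m)$. Let $g$ be a general linear combination of $Y^2$ and the $2^n$ monomials $\prod_i(t_i^{k_i}s^{-j_i})^{\pm1}$, and let $D\subset X_S$ be the closure of its zero divisor in the torus. The vector $\xi:=(z,0,1)$ lies in the interior of $\sigma_S$, and $g$ is homogeneous of degree $0$ for $\xi$.

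\begin{prop}\label{prop: pinned}
The pair $(X_S,\frac12D)$ is klt, and
$$\nvol\left(X_S\ni o,\tfrac12D\right)=v_S:=\int_{\sigma_S^\vee}e^{-\langle u,\xi\rangle}du\asymp L^{-d}.$$
Moreover, $2v_S$ is the local volume of a klt germ without boundary.
\end{prop}

\begin{proof}
\emph{Step 1.} For $\eta=(x,y,m)$, put $\rho(\eta):=\sum_i|k_ix_i-j_im|$. Then $\wt_\eta(g)=\min\{2y,-\rho(\eta)\}$. At the points $(x,\psi_S(x),1)$ we have $2y\leq-16nL^2\leq-\rho$. Checking on each ray of $\sigma_S$, we get
\begin{equation}\label{eq: div g}
\dv\left(g/(Ys)^2\right)=D-2\partial.
\end{equation}
In particular, $K_{X_S}+\frac12D$ is $\Qq$-Cartier.

Let $w$ be a nontrivial valuation with a center on $X_S$ and finite log discrepancy. Let $\bar w\in\sigma_S$ be the vector of its values on the characters, and put $\nu:=a(w,X_S,\partial)\geq0$. Take a toric resolution whose fan refines the normal fan of the Newton polytope of $g$. The strict transform of $D$ is a general member of a base point free system, so it forms an lc pair with the toric boundary. Hence $w(g)\leq\wt_{\bar w}(g)+\nu$. By \eqref{eq: div g},
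\begin{equation}\label{eq: discrepancy}
a\left(w,X_S,\tfrac12D\right)\geq A(\bar w)+\tfrac\nu2,\qquad\text{where }A(\eta):=m+\max\left\{0,y+\tfrac12\rho(\eta)\right\},
\end{equation}
with equality for toric valuations. The function $A$ is positive on $\sigma_S\setminus\{0\}$, and $\nu>0$ if $\bar w=0$. So the pair is klt. Since $A(\xi)=1$ and $\vol(\wt_\xi)=v_S$, its local volume is $\leq v_S$.

\emph{Step 2.} Let $\Pi:=\{u\in\sigma_S^\vee\mid\langle u,\xi\rangle=1\}$. Writing $u=(\alpha,l,1-\langle\alpha,z\rangle)$, we see that $\Pi$ is given by
$$l\geq0,\qquad\langle\alpha,x-z\rangle+l\psi_S(x)+1\geq0\quad\text{for all }x\in Q.$$
We have $\psi_S(x)=|x|^2-h+O(1)$ and $z=O(1)$. So, in the coordinates $(\alpha',l')=(L\alpha,L^2l)$, the polytope $\Pi$ is at Hausdorff distance $o(1)$ from the convex body
$$\left\{l'\geq0,\ \langle\alpha',x'\rangle+l'(|x'|^2-h/L^2)+1\geq0\text{ for all }x'\in[-1,1]^n\right\},$$
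uniformly in $S$ and the parameters. These bodies vary in a compact family and are symmetric under $\alpha'\mapsto-\alpha'$. Hence $v_S\asymp L^{-n-2}$, the diameter of $\Pi$ is $O(L^{-1})$, and the barycenter $\bar u$ of $\Pi$ has $\bar\alpha=o(L^{-1})$ and $\bar l\asymp L^{-2}$. In particular, $\bar l\leq1$ and $|\bar\alpha_i|\leq\frac12\bar lk_i$. It follows that
\begin{equation}\label{eq: barycenter}
\langle\bar u,\eta\rangle=m+\bar ly+\langle\bar\alpha,x-mz\rangle\leq m+\bar l\left(y+\tfrac12\rho(\eta)\right)\leq A(\eta).
\end{equation}

\emph{Step 3.} Let $w$ compute the local volume. By Theorem \ref{thm: facts}(3), its valuation ideals are homogeneous for $\xi$. Let $f\neq0$ be a regular function which is homogeneous of degree $\lambda>0$. Its exponents lie in $\lambda\Pi$. So $f$ is a monomial times a polynomial of degree $O(\lambda/L)\leq\lambda/2$. Thus $f$, and its restriction to any face of its Newton polytope, has multiplicity $\leq\lambda/2$ at each point of the torus.

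Take a toric resolution refining the normal fan of this Newton polytope, and let $F$ be the closure in it of the zero divisor of $f$ in the torus. Then $F$ restricts to each torus orbit as a divisor of multiplicity $\leq\lambda/2$. By inversion of adjunction, $\frac2\lambda F$ forms an lc pair with the toric boundary. Therefore
$$w(f)\leq\wt_{\bar w}(f)+\tfrac12\nu\lambda=\wt_\eta(f),\qquad\text{where }\eta:=\bar w+\tfrac\nu2\xi.$$
Hence $\vol(w)\geq\vol(\wt_\eta)$. The ratio $\vol(\wt_\eta)/v_S$ is the average of $\langle u,\eta\rangle^{-d}$ over $\Pi$, which is $\geq\langle\bar u,\eta\rangle^{-d}$ by Jensen's inequality. By \eqref{eq: discrepancy} and \eqref{eq: barycenter}, $a(w,X_S,\frac12D)\geq\langle\bar u,\eta\rangle$. So the local volume is $\geq v_S$.

Finally, by \eqref{eq: div g}, the normalization of $X_S$ in $\Cc(X_S)(\sqrt g)$ is a double cover whose branch divisor is $D$. It has a single point over $o\in D$. The last assertion follows from Theorem \ref{thm: facts}(4).
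\end{proof}

\subsection{Separating the volumes}

For $a\in\Lambda$, put
$$H_a:=-\ell_a(z)=h-n+|a|^2-2\langle a,z\rangle,\qquad H_{a,i}^\pm:=H_a+1\pm(z_i-a_i).$$

\begin{lem}\label{lem: delta}
We have $v_S=v_\emptyset-\sum_{a\in S}\delta_a$, where
$$\delta_a=\frac{2^n(H_a+1)^{n-1}}{H_a\prod_{i=1}^nH_{a,i}^+H_{a,i}^-}.$$
\end{lem}

\begin{proof}
The cone $\sigma_S$ is generated by $\sigma_\emptyset$ and the vectors $(a,\ell_a(a)-1,1)$ for $a\in S$. An element of $\sigma_\emptyset^\vee$ which is negative on such a vector is, on the hyperplane $m=1$, a positive multiple of
$$y-\ell_a(x)+\beta+\langle\zeta,x-a\rangle\qquad\text{with }\|\zeta\|_1\leq\beta<1.$$
Here the first inequality expresses non-negativity over the cube centered at $a$. Conversely, all these forms lie in $\sigma_\emptyset^\vee$, because they are convex combinations of facet equations of $\sigma_\emptyset$ and $\sigma_{\{a\}}$. The slope $2a-\zeta$ determines $a$, so these regions are disjoint for distinct $a$.

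The closure of the region for $a$ is subdivided into $2^n$ unimodular cones. Each is generated by the forms with $(\beta,\zeta)=(0,0)$, $(1,0)$ and $(1,\pm e_i)$, with one sign for each $i$. These forms take the values $H_a$, $H_a+1$ and $H_{a,i}^\pm$ at $\xi$. So the integral over the region is
\[\frac1{H_a(H_a+1)}\prod_{i=1}^n\left(\frac1{H_{a,i}^+}+\frac1{H_{a,i}^-}\right)=\delta_a.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $k:=k_1\cdots k_n$. The numbers $kH_a$ and $kH_{a,i}^\pm$ form an indexed family of integers in $[9nkL^2,13nkL^2]$. For given parameters, call $a\in\Lambda$ \emph{isolated} if $kH_a=\mu p$, where $\mu\leq L^{1/2}$ is a positive integer and $p$ is a prime which divides no other member of the family. In this case $p>8L$, so $p$ does not divide $2k\mu$. By Lemma \ref{lem: delta}, $\delta_a$ then has $p$-adic valuation $-1$, and $\delta_{a'}$ is $p$-integral for all $a'\neq a$. So the numbers $v_S$ are distinct as $S$ runs over the sets of isolated points.

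There are at most $k(L^2+1)$ choices of parameters. By Proposition \ref{prop: pinned} and averaging, it suffices to show that each of the $(L-1)^n$ points $a\in\Lambda$ with no zero coordinate is isolated for $\gg kL^2$ choices. Fix such an $a$.

Since $kH_a\equiv-2a_ij_ik/k_i\pmod{k_i}$, the map $(j_i)_i\mapsto kH_a\bmod k$ is a bijection onto $(\Zz/k)^\times$. Increasing $h$ by $1$ increases $kH_a$ by $k$, and $\langle a,z\rangle=O(L)$. So $kH_a$ determines the parameters, and it takes every value prime to $k$ in some interval of length $\frac12kL^2$. By the prime number theorem, the number of products $\mu p$ in this interval with $\mu\leq L^{1/2}$ and $p$ prime is
$$\gg\sum_{\mu\leq L^{1/2}}\frac{kL^2}{\mu\log L}\gg kL^2.$$
These products are distinct and prime to $k$.

It remains to discard the parameters for which $kH_a=\mu p$ and $p$ divides another member $kH'$. Then $kH'=\mu'p$ with $\mu'\leq2\mu$, so
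\begin{equation}\label{eq: conflict}
\mu'H_a=\mu H'.
\end{equation}
We have $H'=h+b-\langle a'',z\rangle$, where the integer $b$ and the vector $a''$ do not depend on the parameters. Here $a''=2a'$ if $H'=H_{a'}$, and $a''=2a'\mp e_i$ if $H'=H_{a',i}^\pm$. Thus $a''$ determines the index of the member, and $|a_i''|<k_i/2$ for each $i$. Multiplying \eqref{eq: conflict} by $k$ and reducing modulo $k_i$, we get $2\mu'a_i\equiv\mu a_i''\pmod{k_i}$. So $(\mu,\mu')$ determines $a''$. If $\mu=\mu'$, then $a''=2a$, which is excluded. If $\mu\neq\mu'$, then \eqref{eq: conflict} determines $h$ from $(j_i)_i$. So we discard at most $2Lk=o(kL^2)$ choices.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: effective acc}]
Consider the following data:
\begin{itemize}
\item positive integers $r\leq d\leq N\leq2n$;
\item vectors $u_1,\dots,u_N\in\Zz^r$ satisfying the bound of Proposition \ref{prop: heights}(3), such that the cone $\ft^+:=\{\eta\in\Rr^r\mid\langle u_j,\eta\rangle>0\text{ for all }j\}$ is nonempty;
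\item a nonempty list $\mathcal{I}$ of at most $n$ subsets of $\{1,\dots,N\}$ of size $d$;
\item a list $\mathcal{K}$ of at most $n$ subsets of size $d-1$, and subsets $J_1,\dots,J_n$ of size $d-1$.
\end{itemize}
There are at most $n^{cn}$ such data, for an effectively computable $c=c(d)$. With $\eta_J=\prod_{j\in J}\langle u_j,\eta\rangle$, put
$$W(\eta):=\sum_{J\in\mathcal{I}}\frac1{\eta_J},\qquad A_\beta(\eta):=\sum_{j=1}^d\langle u_j,\eta\rangle-\frac1{W(\eta)}\left(\sum_{J\in\mathcal{K}}\frac1{\eta_J}+\sum_{i=1}^n\frac{\beta_i}{\eta_{J_i}}\right),$$
and
\begin{equation}\label{eq: F}
F(\beta_1,\dots,\beta_n):=\inf_{\eta\in\ft^+}\max\{0,A_\beta(\eta)\}^d\,W(\eta).
\end{equation}
This function is semialgebraic and non-increasing in each variable. Let $\cF$ be the set of all such functions.

Now take a germ as in the statement, with nonzero coefficients $b_i$. By Theorem \ref{thm: sdc}, we may replace it with a K-semistable cone $(X\ni x,B=\sum b_iB_i;\xi)$, where the $B_i$ are effective Weil divisors. Apply Proposition \ref{prop: heights}, and expand $\vol_X$, $\vol_K$ and each $\vol_{B_i}$ as in Lemma \ref{lem: volume function}(1). A term $\eta_J^{-1}$ is $\geq t^{-|J|}$ at $\eta=\xi$. So by Proposition \ref{prop: heights}(2), each of $\vol_X$, $\vol_K$ and $\sum_i\vol_{B_i}$ has at most $n$ terms. We obtain data as above with
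$$\vol_X=W,\qquad\vol_K=\sum_{J\in\mathcal{K}}\eta_J^{-1},\qquad\vol_B=\sum_{i=1}^n\beta_i\eta_{J_i}^{-1},$$
where each $\beta_i$ is $0$ or one of the original coefficients. By \eqref{eq: A} applied to $dx_1\wedge\dots\wedge dx_d$, we have $A_\beta=A$ on $\ft^+$. Since $\wt_\xi$ computes the local volume, $\nvol(X\ni x,B)=F(\beta_1,\dots,\beta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: count}]
Apply Theorem \ref{thm: effective acc} with $\gamma$ the least positive element of $\Gamma\cup\{1\}$. We get
$$\cN_{d,\Gamma}(\epsilon)\leq n^{cn}(\#\Gamma+1)^n,$$
which is the upper bound. For small $\epsilon$, the lower bound is Theorem \ref{thm: lower} with $L\asymp\epsilon^{-1/d}$. For the remaining $\epsilon$ we decrease $c_1$, noting that $\cN_{d,\Gamma}(\frac12)\geq2$ because of $\bA^d$ and $\bA^d/\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: threefold}]
Combine Theorems \ref{thm: count} and \ref{thm: threefold upper}.
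\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Take $\gamma=1/q$ in the proof of Theorem \ref{thm: effective acc}, so that $q\leq n\leq(q/\epsilon)^{O(1)}$. A local volume $v\geq\epsilon$ is the minimum of $A_\beta^dW$ on $\ft^+$, where $q\beta_i\in\Zz$. Clearing denominators, we have $A_\beta^dW=P_1/P_2$, where $P_1,P_2$ are integer polynomials in $r\leq d$ variables, $P_2>0$ on $\ft^+$, and their degrees and the bit sizes of their coefficients are $n^{O(1)}$. Thus $v$ is the least element of
$$\{y\in\Rr\mid\text{there is }\eta\in\Rr^r\text{ with }\langle u_j,\eta\rangle>0\text{ for all }j\text{ and }yP_2(\eta)=P_1(\eta)\}.$$
For a fixed number of variables, quantifier elimination increases degrees and bit sizes at most polynomially \cite[Theorem 14.16]{BPR06}. So this set is defined by sign conditions on nonzero polynomials in $\Zz[y]$ of degree and bit size $n^{O(1)}$. Its boundary point $v$ is a root of one of them. This is the first assertion.

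Distinct roots of an integer polynomial of degree and bit size $\leq e$ differ by at least $\exp(-O(e^2))$ \cite[Chapter 10]{BPR06}. Applying this to the product of two of the above polynomials gives the second assertion.
\end{proof}

\section{Further discussions}

\begin{rem}\label{rem: implies acc}
Let us deduce Theorem \ref{thm: known}(2) from Theorem \ref{thm: effective acc}. The case $d=1$ is trivial. Let $\Gamma$ be a DCC set, and let $\gamma$ be the least positive element of $\Gamma\cup\{1\}$. A strictly increasing sequence in $\Vol_{d,\Gamma}$ is bounded below by some $\epsilon\in(0,1]$. After passing to a subsequence, it has the form $F(\beta^{(i)})$ for a single $F\in\cF$, where $\beta^{(i)}\in(\Gamma\cup\{0\})^n$ is non-decreasing in each coordinate. But then $F(\beta^{(i)})$ is non-increasing, a contradiction.

The same argument recovers another theorem of \cite{HLQ24}: if $\Gamma$ is an ACC set whose nonzero elements have a positive lower bound, then $\Vol_{d,\Gamma}\cap[\epsilon,+\infty)$ satisfies the DCC.
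\end{rem}

\begin{rem}
Exponential growth starts in dimension three. Klt surface germs without boundary are quotient singularities, so their local volumes are the numbers $4/m$ for positive integers $m$, and $\cN_{2,\{0\}}(\epsilon)=\lfloor4/\epsilon\rfloor$.
\end{rem}

For $d\geq4$, the two exponents in Theorem \ref{thm: count} do not match. The lower one is the exponent in the count of lattice polytopes of dimension $d-1$ by volume \cite{BV92}, and Theorem \ref{thm: threefold} suggests that it is the correct one.

\begin{ques}\label{ques: exponent}
Let $d\geq4$ and let $\Gamma$ be finite. Is $\log\cN_{d,\Gamma}(\epsilon)=O(\epsilon^{-(d-2)/d})$?
\end{ques}

\begin{thebibliography}{MSY06}

\bibitem[AH06]{AH06} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006).

\bibitem[Arn80]{Arn80} V.~I.~Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980).

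\bibitem[BP92]{BP92} I.~B\'ar\'any and J.~Pach, \emph{On the number of convex lattice polygons}, Combin. Probab. Comput. \textbf{1} (1992), 295--302.

\bibitem[BV92]{BV92} I.~B\'ar\'any and A.~M.~Vershik, \emph{On the number of convex lattice polytopes}, Geom. Funct. Anal. \textbf{2} (1992).

\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[Blu18]{Blu18} H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018).

\bibitem[FW26]{FW26} Z.~Fan and L.~Wang, \emph{Boundedness of Fano fibration germs}, arXiv:2612.45932.

\bibitem[Han26]{Han26} J.~Han, \emph{A sharp inequality between local volumes and minimal log discrepancies}, arXiv:2608.16726.

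\bibitem[HLQ23]{HLQ23} J.~Han, Y.~Liu, and L.~Qi, \emph{ACC for local volumes and boundedness of singularities}, J. Algebraic Geom. \textbf{32} (2023).

\bibitem[HLQ24]{HLQ24} J.~Han, J.~Liu, and L.~Qi, \emph{ACC for local volumes}, arXiv:2408.15090.

\bibitem[Kol04]{Kol04} J.~Koll\'ar, \emph{Seifert $\mathbb{G}_m$-bundles}, arXiv:math/0404386.

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li18]{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018).

\bibitem[LS13]{LS13} A.~Liendo and H.~S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. \textbf{65} (2013).

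\bibitem[LT81]{LT81} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981).

\bibitem[LMS23]{LMS23} Y.~Liu, J.~Moraga, and H.~S\"u\ss, \emph{On the boundedness of singularities via normalized volume}, arXiv:2205.12326.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[MSY06]{MSY06} D.~Martelli, J.~Sparks, and S.-T.~Yau, \emph{The geometric dual of $a$-maximisation for toric Sasaki--Einstein manifolds}, Comm. Math. Phys. \textbf{268} (2006).

\bibitem[MS21]{MS21} J.~Moraga and H.~S\"u\ss, \emph{Bounding toric singularities with normalized volume}, arXiv:2111.01738.

\bibitem[PS11]{PS11} L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011).

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

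\bibitem[XZ22]{XZ22} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, arXiv:2205.10915.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[Zhu23]{Zhu23} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components, II}, arXiv:2302.03841.

\bibitem[Zhu24]{Zhu24} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. \textbf{33} (2024).

\end{thebibliography}

\end{document}
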